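\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bone}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{\textbf{A Short Proof of the Alon-Boppana Type Bound for Weighted Graphs, with No Girth Assumption}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of Srivastava and Trevisan: the Laplacian eigenvalues of a weighted graph with $n$ vertices, $dn/2$ edges and girth at least $2d^{1/8}+1$ satisfy $\lambda_n/\lambda_2\ge 1+4/\sqrt d-O(d^{-5/8})$. The proof finds a small set in which a random walk is likely to end, and applies a Chebyshev polynomial to the matrix of the walk.

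The girth enters only through a lower bound on $n$. For every weighted graph of average combinatorial degree $d\ge 2$, the argument gives
\[ \frac{\lambda_n}{\lambda_2}\ \ge\ 1+\frac4{\sqrt d}-O\left(\frac1d\right)-O\left(\frac{\log d}{\sqrt d\,\log n}\right). \]
This confirms the conjecture that, up to lower order terms, no weighted graph is a better spectral sparsifier of a large clique than a Ramanujan graph with as many edges.
\end{abstract}

\section{Introduction}

Let $G$ be an undirected graph on $n$ vertices, and let $0=\lambda_1\le\lambda_2\le\cdots\le\lambda_n$ be the eigenvalues of its non-normalized Laplacian. When $G$ is unweighted and $d$-regular, the Alon-Boppana theorem \cite{Nilli91} says that $\lambda_2\le d-2\sqrt{d-1}+o_n(1)$. The non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS88} attain this bound, and they satisfy
\begin{equation}\label{eq.ram}
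\frac{\lambda_n}{\lambda_2}\le\frac{d+2\sqrt{d-1}}{d-2\sqrt{d-1}}=1+\frac4{\sqrt d}+O\left(\frac1d\right).
\end{equation}
Can the constant $4$ be lowered if the $dn/2$ edges may be placed and weighted freely? Two lines of work bear on this question.

\subsubsection*{Spectral Sparsifiers}
The ratio $\lambda_n/\lambda_2$ is the factor within which the Laplacian of $G$, suitably scaled, approximates that of the clique. Batson, Spielman and Srivastava \cite{BSS12} proved that it is at least about $1+2/\sqrt d$, and conjectured that the right constant is $4$. Srivastava and Trevisan \cite{ST18} obtained the constant $4$ for graphs of girth at least $2d^{1/8}+1$, using two test functions supported on a tree. With the trace method, Chen, Shi and Trevisan \cite{CST20} obtained it when all weighted degrees are equal, and also when few vertices lie on short odd cycles. They state the general case as a conjecture of Srivastava and Trevisan.

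\subsubsection*{Regular Graphs}
More precise bounds are known under regularity assumptions. Polyanskii and Sadykov \cite{PS23} use balls in the universal cover to bound the second adjacency eigenvalue of graphs whose weighted degrees are equal. Ma, Tang, Wang and Zheng \cite{MTWZ26} show that the middle expression in \eqref{eq.ram} is optimal, up to $o_n(1)$, among unweighted $d$-regular graphs. They also show that irregular graphs can beat it at some average degrees slightly above $2$, which disproves a conjecture of Spielman.

\subsection{Our Results}

We prove the following bound, which assumes neither regularity nor the absence of short cycles.

\begin{theorem}\label{th.general}
Let $G$ be a weighted undirected graph with $n$ vertices and $dn/2$ edges, where $d\ge2$, and put $m:=\min\{\sqrt d/20,\ \log n/\log(d+1)\}$. Then
\[ \frac{\lambda_n}{\lambda_2}\ \ge\ 1+\frac4{\sqrt{d+1}}\left(1-\frac7m\right)
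\ \ge\ 1+\frac4{\sqrt d}-O\left(\frac1d\right)-O\left(\frac{\log d}{\sqrt d\,\log n}\right). \]
\end{theorem}

A graph of large girth and large average degree has many vertices, so the main theorem of \cite{ST18} follows at once. The additional $O(1/n)$ error term in their statement is not needed.

\begin{theorem}[{Srivastava and Trevisan \cite[Theorem 1.1]{ST18}}]\label{th.st}
Every weighted undirected graph with $n$ vertices, $dn/2$ edges and girth at least $2d^{1/8}+1$ satisfies
\[ \frac{\lambda_n}{\lambda_2}\ \ge\ 1+\frac4{\sqrt d}-O\left(\frac1{d^{5/8}}\right). \]
\end{theorem}

Theorem \ref{th.general} gives $\lambda_n/\lambda_2\ge1+(4-o(1))/\sqrt d$ whenever $d\to\infty$ and $d=n^{o(1)}$. This proves the conjecture stated in \cite{CST20}, which to our knowledge was open. For $n$ large in terms of $d$, the bound agrees with \eqref{eq.ram} up to the constant in $O(1/d)$. Some dependence on $n$ is unavoidable, since the clique itself has $\lambda_n=\lambda_2$.

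The idea of the proof is as follows. The matrix $P=I-L/\lambda_n$, where $L$ is the Laplacian, defines a random walk on $G$. Its non-trivial eigenvalues lie in $[0,\epsilon]$, where $\epsilon=1-\lambda_2/\lambda_n$. From a suitable vertex, $k$ steps of this walk end with probability at least $1/2$ in a set $S$ of size $O((d+1)^k)$. The usual expander mixing estimate bounds the same probability by $|S|/n+\epsilon^k\sqrt{|S|}$, so $\epsilon$ is at least about $1/\sqrt d$. Now replace $P^k$ by $q(P)$, where $q$ is the monic Chebyshev polynomial of degree $k$ for $[0,\epsilon]$. The lower bound of $1/2$ changes little, because the other coefficients of $q$ are small. In the upper bound, $\epsilon^k$ becomes $2(\epsilon/4)^k$, and this is the source of the constant $4$.

The proof in \cite{ST18} begins by disposing of vertices of low combinatorial degree (using a bound from \cite{BSS12}), vertices of low weighted degree, and heavy edges. It then estimates the norms, projections and quadratic forms of its test functions, and the probability that a walk backtracks. We need none of these steps. The uniform distribution is exactly stationary for $P$, whatever the weights, and it does no harm if the walk backtracks or closes a cycle.

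Our tools are classical. Chebyshev polynomials were used to bound the diameter in \cite{LPS88} and, in terms of $\lambda_n/\lambda_2$, by Chung, Faber and Manteuffel \cite{CFM94}. Their argument is the closest precedent for our last step. Averaging over a stationary walk to deal with irregular degrees appears in the work of Alon, Hoory and Linial \cite{AHL02} and in \cite{ST18}. The set $S$ comes from a typical-set argument as in information theory, and the square root in its analysis is the device familiar from Le Cam's treatment of likelihood ratios.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a simple graph with positive edge weights $w(u,v)$. The \emph{degree} of a vertex always means its number of neighbors. The Laplacian $L$ is the symmetric matrix with quadratic form
\[ f^TLf=\sum_{\{u,v\}\in E}w(u,v)\,(f(u)-f(v))^2 . \]
We write $\bone$ for the all-ones vector, and $\bone_S$ and $\bone_r$ for the indicator vectors of a set $S$ and a vertex $r$. Norms are Euclidean, and all implied constants are absolute.

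If $G$ is disconnected then $\lambda_2=0$ and the ratio $\lambda_n/\lambda_2$ is read as $+\infty$, so we assume that $G$ is connected. Set
\[ P:=I-\frac{L}{\lambda_n},\qquad \epsilon:=1-\frac{\lambda_2}{\lambda_n}\in[0,1),\qquad \Delta:=d+1 . \]
The matrix $P$ is symmetric, $P\bone=\bone$, and the eigenvalues of $P$ on $\bone^\perp$ lie in $[0,\epsilon]$. Its entries are nonnegative, because $L_{u,v}\le0$ for $u\ne v$ and $L_{v,v}=\bone_v^TL\bone_v\le\lambda_n$. Hence $P$ is the transition matrix of a random walk $X_0,X_1,\ldots$ for which the uniform distribution is stationary. From a vertex $v$ the walk either stays put or moves to a neighbor. We denote the number of these options by $\Delta_v:=1+\deg(v)$. The average of $\Delta_v$ over $V$ is $\Delta$.

We will use the following standard polynomial.

\begin{claim}\label{claim.cheb}
For every integer $k\ge1$ there is a monic polynomial $q$ of degree $k$ such that
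\begin{enumerate}
\item[(a)] the absolute values of its non-leading coefficients sum to at most $e^{k\epsilon}-1$;
\item[(b)] $q(1)\le1$, and $|q(x)|\le2(\epsilon/4)^k$ for all $x\in[0,\epsilon]$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\phi_j:=(2j-1)\pi/(2k)$ and $\theta_j:=\frac\epsilon2(1+\cos\phi_j)\in[0,\epsilon]$, and take $q(x):=\prod_{j=1}^k(x-\theta_j)$. The sum in (a) equals $\prod_j(1+\theta_j)-1\le e^{k\epsilon}-1$, and $q(1)=\prod_j(1-\theta_j)\le1$. The factorization of the Chebyshev polynomial, $\cos k\phi=2^{k-1}\prod_j(\cos\phi-\cos\phi_j)$, gives
\[ q\left(\tfrac\epsilon2(1+\cos\phi)\right)=2(\epsilon/4)^k\cos k\phi \]
for all real $\phi$, which completes (b).
\end{proof}

\section{Proof of Theorem \protect\ref{th.general}}

If all degrees were at most $d$, then $k$ steps of the walk would stay in a ball with at most $\Delta^k$ vertices. The following lemma provides a substitute for this ball when $d$ is only the average degree.

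\begin{lemma}\label{lem.set}
Suppose that $\epsilon\le1/3$. For every integer $k\ge1$ there are a vertex $r$ and a set $S\subseteq V$ such that
\[ |S|\le e^4\Delta^k\qquad\text{and}\qquad \bone_r^TP^k\bone_S\ge\frac12 . \]
\end{lemma}

\begin{proof}
Consider walks $(x_0,\ldots,x_k)$ in which consecutive vertices are equal or adjacent, and call such a walk \emph{typical} if $\prod_{i=0}^{k-1}\Delta_{x_i}\le e^4\Delta^k$. At most $e^4\Delta^k$ typical walks start at any given vertex. Indeed, choosing uniformly among the available options at every step produces each of them with probability at least $1/(e^4\Delta^k)$.

It therefore suffices to show that the random walk $(X_0,\ldots,X_k)$, with transition matrix $P$ and uniform $X_0$, is typical with probability at least $1/2$. The same is then true conditioned on $X_0=r$ for some $r$, and we let $S$ be the set of endpoints of the typical walks that start at $r$.

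Define
\[ h(v):=\sqrt{\Delta_v/\Delta}-1,\qquad s:=\frac1n\|h\|^2,\qquad H:=\sum_{i=0}^{k-1}h(X_i). \]
Since $\Delta_v=\Delta(1+h(v))^2\le\Delta e^{2h(v)}$, the walk is typical whenever $H\le2$.

The average of $(1+h)^2$ over $V$ is $1$, so the average of $h$ is $-s/2$. Every $X_i$ is uniform, and so $\E H=-ks/2$. If $h^\perp$ is the projection of $h$ on $\bone^\perp$, then
\[ \Cov\big(h(X_i),h(X_j)\big)=\frac1n(h^\perp)^TP^{|i-j|}h^\perp\le 3^{-|i-j|}\,s . \]
Summing over $i$ and $j$ gives $\Var H\le ks\,(1+2\sum_{t\ge1}3^{-t})=2ks$. By Chebyshev's inequality,
\[ \P\{H>2\}\le\frac{2ks}{(2+ks/2)^2}\le\frac12 , \]
where the last step uses $(a+b)^2\ge4ab$.
\end{proof}

The theorem now follows by estimating $\bone_r^Tq(P)\bone_S$ in two ways.

\begin{proof}[Proof of Theorem \ref{th.general}]
The second inequality in the theorem is immediate from the definition of $m$. For the first, since $\lambda_n/\lambda_2=1/(1-\epsilon)\ge1+\epsilon$, it is enough to prove
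\[ \epsilon\ge\frac4{\sqrt\Delta}\left(1-\frac7m\right). \]
We may assume that $m\ge7$ and $\epsilon\le4/\sqrt\Delta$, as otherwise this is trivial. Let $k:=\lfloor m\rfloor-1$, so that $k\ge m-2\ge5m/7$. From the definition of $m$ we get
\[ k\epsilon\le\frac15,\qquad \Delta^{k+1}\le n,\qquad \Delta\ge140^2 . \]
In particular $\epsilon\le 1/3$. Take $r$ and $S$ from Lemma \ref{lem.set} and $q$ from Claim \ref{claim.cheb}, and note that $|S|/n\le e^4/\Delta\le1/8$.

Each of the numbers $\bone_r^TP^j\bone_S$ is a probability, and the one with $j=k$ is at least $1/2$. By Claim \ref{claim.cheb}(a),
\begin{equation}\label{eq.lower}
\bone_r^Tq(P)\bone_S\ \ge\ \frac12-\left(e^{1/5}-1\right)\ \ge\ \frac14 .
\end{equation}
On the other hand, split $\bone_r$ and $\bone_S$ into their components along $\bone$ and orthogonal to $\bone$. By Claim \ref{claim.cheb}(b), the operator $q(P)$ has norm at most $2(\epsilon/4)^k$ on $\bone^\perp$, and
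\begin{equation}\label{eq.upper}
\bone_r^Tq(P)\bone_S\ \le\ q(1)\frac{|S|}n+2\left(\frac\epsilon4\right)^k\sqrt{|S|}\ \le\ \frac18+2e^2\left(\frac{\epsilon\sqrt\Delta}4\right)^k .
\end{equation}
Comparing \eqref{eq.lower} and \eqref{eq.upper}, we find $(\epsilon\sqrt\Delta/4)^k\ge1/(16e^2)\ge e^{-5}$. Therefore
\[ \frac{\epsilon\sqrt\Delta}4\ \ge\ e^{-5/k}\ \ge\ 1-\frac5k\ \ge\ 1-\frac7m . \qedhere \]
\end{proof}

\section{Proof of Theorem \protect\ref{th.st}}

Since $\lambda_n/\lambda_2\ge1$, the case $d<8$ is absorbed by the implied constant. For $d\ge8$ we use a standard crude form of the Moore bound.

Delete vertices of current degree less than $d/2$, one at a time, for as long as possible. This removes fewer than $dn/2$ edges, so it leaves a nonempty subgraph of minimum degree at least $d/2$. Let $\ell:=\lfloor d^{1/8}\rfloor$. In this subgraph, at least $(d/2-1)^\ell$ non-backtracking walks of length $\ell$ start at any fixed vertex. Their endpoints are distinct, because $G$ has no cycle of length at most $2\ell$. Hence
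\[ n\ge(d/2-1)^\ell\ge(d+1)^{\ell/2}. \]
It follows that $\log n/\log(d+1)\ge d^{1/8}/4$, and so $m\ge d^{1/8}/20$. Theorem \ref{th.general} now gives
\[ \frac{\lambda_n}{\lambda_2}\ \ge\ 1+\frac4{\sqrt{d+1}}\left(1-\frac{140}{d^{1/8}}\right)\ =\ 1+\frac4{\sqrt d}-O\left(\frac1{d^{5/8}}\right), \]
which is the required bound. \qed

\begin{thebibliography}{MTWZ26}

\bibitem[AHL02]{AHL02}
N.~Alon, S.~Hoory and N.~Linial.
The Moore bound for irregular graphs.
\emph{Graphs and Combinatorics}, 18(1):53--57, 2002.

\bibitem[BSS12]{BSS12}
J.~Batson, D.~A. Spielman and N.~Srivastava.
Twice-Ramanujan sparsifiers.
\emph{SIAM Journal on Computing}, 41(6):1704--1721, 2012.

\bibitem[CFM94]{CFM94}
F.~R.~K. Chung, V.~Faber and T.~A. Manteuffel.
An upper bound on the diameter of a graph from eigenvalues associated with its Laplacian.
\emph{SIAM Journal on Discrete Mathematics}, 7(3):443--457, 1994.

\bibitem[CST20]{CST20}
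A.~Chen, J.~Shi and L.~Trevisan.
Cut sparsification of the clique beyond the Ramanujan bound: a separation of cut versus spectral sparsification.
arXiv:2008.05648, 2020.

\bibitem[LPS88]{LPS88}
A.~Lubotzky, R.~Phillips and P.~Sarnak.
Ramanujan graphs.
\emph{Combinatorica}, 8(3):261--277, 1988.

\bibitem[MTWZ26]{MTWZ26}
J.~Ma, Q.~Tang, Y.~Wang and Z.~Zheng.
On Spielman's Laplacian eigenratio conjecture and related problems.
arXiv:2604.17907, 2026.

\bibitem[Nil91]{Nilli91}
A.~Nilli.
On the second eigenvalue of a graph.
\emph{Discrete Mathematics}, 91(2):207--210, 1991.

\bibitem[PS23]{PS23}
A.~Polyanskii and R.~Sadykov.
Alon--Boppana-type bounds for weighted graphs.
arXiv:2305.07560, 2023.

\bibitem[ST18]{ST18}
N.~Srivastava and L.~Trevisan.
An Alon-Boppana type bound for weighted graphs and lowerbounds for spectral sparsification.
In \emph{Proceedings of the 29th ACM-SIAM Symposium on Discrete Algorithms}, pages 1306--1315, 2018. arXiv:1707.06364.

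\end{thebibliography}

\end{document}
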